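\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}

\title{Wozencraft and Toeplitz Codes Achieve List-Decoding Capacity\\ over Constant-Size Alphabets}
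\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Wozencraft ensemble} and \emph{random Toeplitz codes} are classical ways of reaching the Gilbert--Varshamov bound with $O(n)$ random symbols. Their list decodability is poorly understood. Wootters (STOC 2013) obtained a near-optimal radius for the Wozencraft ensemble at vanishing rate and asked about constant rate. Both ensembles have too little randomness for the usual first-moment comparison with random linear codes.

In this work, we show that both ensembles achieve list-decoding capacity with optimal list size, at every rate, over alphabets whose size does not depend on the block length. With probability $1-2^{-n}$, a code of rate $R$ is list decodable with list size $L$ up to radius $\frac{L}{L+1}(1-R-\eps)$. For Toeplitz codes, and also for random polynomial (CRC) codes, alphabet size $2^{O(L/\eps)}$ suffices. For the Wozencraft ensemble in its cyclotomic form, alphabet size $2^{O_R(L^3/\eps)}$ suffices. Some restriction on the form is necessary: we give bases of the extension field for which every Wozencraft code fails.

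More generally, these ensembles avoid any family of $2^{O(n)}$ local profiles at rates below the threshold for random linear codes. The proofs show that the bad encoders lie on a variety of codimension $\Omega(n)$ and degree $2^{O(n)}$. For the Wozencraft ensemble, the codimension bound comes from a sharp threshold forced by a doubly transitive symmetry.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{Wozencraft ensemble} \cite{Mas63} consists of the codes $\{(x,ax):x\in\F_{q^k}\}$, where $a\in\F_{q^k}$ is random and field elements are written in a basis over $\F_q$. It supplies the inner codes of Justesen's construction \cite{Jus72}, and it extends to other rates by adding blocks \cite{Wel73} and puncturing. A random Toeplitz generator matrix is a close relative. Both ensembles use $O(n)$ random symbols, are encoded by polynomial multiplication, and meet the Gilbert--Varshamov (GV) bound.

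Distance concerns one nonzero codeword at a time, while list decoding concerns many at once. Here these ensembles differ sharply from random linear codes (RLC). A single nonzero codeword determines an entire Wozencraft code, so the other members of a list bring no further randomness.

To our knowledge, the best list-decoding radius known for either ensemble at constant rate comes from combining the GV and Johnson bounds. Over large alphabets this gives about $1-\sqrt R$, whereas capacity is $1-R$. Wootters \cite{Woo13} proved that Wozencraft codes with about $k/\eps^2$ blocks are list decodable up to radius $(1-1/q)(1-\eps)$. The rate is then about $\eps^2/k$, and she asked whether constant rate could be reached. Mosheiff, Resch, Shang and Yuan \cite{MRSY24} achieved capacity with a larger ensemble, in which $x\mapsto ax$ is replaced by a linearized polynomial with $L$ random coefficients. They also showed that the property they use, \emph{$L$-local similarity} to an RLC, requires about $L(1-R)n$ random symbols. Their method therefore cannot apply to the original ensemble.

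\paragraph{Our Contributions.}
We have three main results.
\begin{itemize}
\item First, the cyclotomic Wozencraft ensemble, random Toeplitz codes and random polynomial codes all achieve list-decoding capacity, with optimal list size, over constant-size alphabets.
\item Second, the same argument handles arbitrary local coordinate-wise linear (LCL) properties below the RLC threshold. For Toeplitz codes we show that the threshold is exactly that of an RLC.
\item Finally, the list decodability of the Wozencraft ensemble depends on the basis, although its GV guarantee does not.
\end{itemize}

\subsection{Main Results}

Throughout, $\F=\F_q$. An \emph{encoder} is a matrix $G\in\F^{n\times k}$ with $k<n$. Its code is its column space, and we write $R=k/n$.

\begin{definition}[The Ensembles]\label{def:ens}
\leavevmode
\begin{enumerate}
\item A \emph{random Toeplitz code} has $G_{ij}=a_{i-j}$ for $0\le i<n$ and $0\le j<k$, where $a_{1-k},\dots,a_{n-1}\in\F$ are independent and uniform.
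\item A \emph{random polynomial code} sends $x\in\F[X]_{<k}$ to the coefficient vector of $gx$, where $g\in\F[X]_{\le n-k}$ is uniform.
\item Let $m$ be a prime modulo which $q$ is a primitive root, so that $\Phi=1+X+\dots+X^{m-1}$ is irreducible over $\F$. Let $k=m-1$, and identify $\F_{q^k}=\F[X]/(\Phi)$ with $\F^k$ by taking coefficients. Let $c=\lceil n/k\rceil$. A \emph{random cyclotomic Wozencraft code} sends $x$ to the first $n$ coordinates of $(x,a_2x,\dots,a_cx)$, where $a_2,\dots,a_c\in\F_{q^k}$ are independent and uniform.
\end{enumerate}
\end{definition}

The cyclotomic form is the one studied in \cite{GL23}. By a theorem of Heath-Brown \cite{HB86}, every prime $q$, with at most two exceptions, admits infinitely many such $m$.

\paragraph{List decoding.}
A code is \emph{$(\delta,L)$ average-radius list decodable} if any $L+1$ distinct codewords have average relative distance greater than $\delta$ from every word. In particular, every ball of radius $\delta$ then contains at most $L$ codewords.

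\begin{theorem}[List Decoding up to Capacity]\label{thm:ld}
Let $L\ge1$ and $0<\eps\le1-R$. In each case below, with probability at least $1-2^{-n}$, the code has dimension $k$ and is
\[
\Big(\frac{L}{L+1}(1-R-\eps),\,L\Big)\text{ average-radius list decodable.}
\]
\begin{enumerate}
\item The code is a random Toeplitz or polynomial code, $q\ge2^{14L/\eps}$, and $n\ge(2L+2)/\eps$.
\item The code is a random cyclotomic Wozencraft code, $q\ge2^{1200c^3L^3/\eps}$, and $n\ge n_0(c,L,\eps)$.
\end{enumerate}
\end{theorem}

Taking $L=\lceil1/\eps\rceil$ gives radius at least $1-R-2\eps$. By the generalized Singleton bound \cite{ST20}, no code of rate $R$ and list size $L$ has radius above $\frac L{L+1}(1-R)+o(1)$. Table~\ref{tab} compares our parameters with earlier ones.

\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
Ensemble & Source & Radius & Alphabet size & Random symbols\\
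\hline\hline
RLC & \cite{AGGLZ25} & $\frac L{L+1}(1-R-\eps)$ & $2^{O(L/\eps)}$ & $nk$\\
\hline
Wozencraft, Toeplitz & GV and Johnson & $1-\sqrt R-\eps$ & $2^{O_R(1/\eps)}$ & $O(n)$\\
\hline\hline
Toeplitz & This work & $\frac L{L+1}(1-R-\eps)$ & $2^{O(L/\eps)}$ & $n+k-1$\\
\hline
Polynomial & This work & $\frac L{L+1}(1-R-\eps)$ & $2^{O(L/\eps)}$ & $n-k+1$\\
\hline
Cyclotomic Wozencraft & This work & $\frac L{L+1}(1-R-\eps)$ & $2^{O_R(L^3/\eps)}$ & $<n$\\
\hline
\end{tabular}
\caption{List decodability at constant rate $R$ and large block length.}\label{tab}
\end{table}

\begin{remark}[Comparison to \cite{Woo13}]
With $R$ about $\eps$ and $L=\lceil1/\eps\rceil$, Theorem~\ref{thm:ld} gives Wozencraft codes with radius $1-O(\eps)$, list size $O(1/\eps)$ and rate $\Omega(\eps)$. Thus constant rate is attainable, with the optimal dependence on $\eps$, once $q$ is large in terms of $\eps$.
\end{remark}

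\paragraph{Local properties.}
List decoding is one example of an LCL property \cite{LMS25}. Such a property asks a code to avoid a family $\cF$ of local patterns, and it has a threshold rate $R_\cF$ for random linear codes. Section~\ref{sec:lcl} gives the definitions.

\begin{theorem}[Local Properties]\label{thm:lcl}
Let $\cF$ be a family of $r$-local pairs and let $\eps\in(0,1]$. Let $n$ be sufficiently large in terms of $r$, $\eps$ and, for Wozencraft codes, $c$.
\begin{enumerate}
\item If $R\le R_\cF-\eps$, then the code contains $\cF$ with probability at most
\[
|\cF|\,2^{(r+2)n}q^{-\eps n/2}
\]
for a random Toeplitz or polynomial code, and at most
\[
|\cF|\,2^{(c+r+1)m}q^{-\eps m/(200c^2r^2)}
\]
for a random cyclotomic Wozencraft code.
\item If $R\ge R_\cF+\eps$, then a random Toeplitz code contains $\cF$ with probability at least
\[
1-q^{k-n}-2^{(r+2)n}q^{2r^2-\eps n/(4r)}.
\]
\end{enumerate}
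\end{theorem}

List recovery \cite{LMS25} and curve decoding \cite{GGSW26a} are described by families of size $q^{O(1)}2^{O(n)}$. For these properties, the failure probabilities in Theorem~\ref{thm:lcl} are exponentially small once $q$ is a large enough constant.

\paragraph{The basis matters.}
Theorem~\ref{thm:ld} cannot hold for all bases of $\F_{q^k}$. Recall that capacity at rate $1/2$ tends to $1/2$ as $q$ grows.

\begin{proposition}[A Bad Basis]\label{prop:bad}
Let $q$ be a power of $2$, let $N=q^s\ge4$, and let $k=sN$. There is a basis of $\F_{q^k}$ over $\F$ such that, for every $a\in\F_{q^k}$, the code $\{(x,ax)\}$ has $N-2=\Omega(k/\log k)$ codewords in some ball of relative radius $3/8$.
\end{proposition}

\begin{remark}[What remains open]
Our alphabet size must grow as $\eps\to0$. We do not prove that these ensembles achieve capacity over a fixed small alphabet such as $\F_2$, so the binary case of the question in \cite{Woo13} is not addressed. We also give no decoding algorithm.
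\end{remark}

\subsection{Our Techniques}

A failure of list decoding produces a nonzero solution to one of $2^{O(Ln)}$ linear systems whose coefficients depend on the encoder. Each system is overdetermined by $\eps n$ on every subspace. We need each one to have a nonzero solution with probability at most $2^{O(n)}q^{-\Omega(n)}$.

\paragraph{From Codimension to Probability.}
The equations are bilinear in the random parameters and the messages, and there are only $O(n)$ variables. By B\'ezout's inequality, the bad parameters lie on a variety of degree $2^{O(n)}$. It is therefore enough to show that this variety has codimension $\Omega(n)$. This question can be studied over a huge extension field, where generic elements are available.

\paragraph{Toeplitz and Polynomial Codes.}
Here the bad parameters form a cone. A cone has codimension at least $d$ if it meets some $d$-dimensional subspace only at the origin. We construct such a subspace, all of whose nonzero members encode injectively into one slightly larger code. For Toeplitz codes, this larger code is spanned by generic geometric progressions $(\theta^i)_i$. We analyze it by adding the progressions one at a time and waiting for an increasing chain of subspaces of bounded dimension to pause. This pausing argument is a version of the stationarity lemma for secant varieties \cite{Adl88,Nen17,BC23}.

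\paragraph{Wozencraft Codes.}
After a Fourier transform, a Wozencraft code is also spanned by geometric progressions, but their ratios are fixed roots of unity. We recover a substitute for genericity from symmetry. Modulation and the Frobenius map act doubly transitively on the $m$ frequencies, and they preserve \emph{every} system of local constraints. We switch on a random set of frequencies and ask which vectors at one frequency are dependent on the others. Symmetry gives the dimension of this subspace a sharp threshold, as in the proof that Reed--Muller codes achieve erasure capacity \cite{KKMPSU17}. We then show that the subspace itself is nearly deterministic. A count of transcendence degrees turns this into the codimension bound.

\subsection{Related Work}

\paragraph{The Generalized Singleton Bound.}
Generic Reed--Solomon codes meet this bound exactly \cite{BGM23}. Random linear codes approach it over alphabets of size $2^{O(L/\eps)}$ \cite{AGGLZ25}, and this was improved to $(1/\eps)^{O(1/\eps)}$ for $L=O(1/\eps)$ in \cite{GG26}. For $L\ge2$, alphabet size $2^{\Omega_{L,R}(1/\eps)}$ is necessary \cite{AGL24}. Explicit codes approaching the bound include folded Reed--Solomon codes \cite{CZ25} and expander-based codes \cite{JMST25}. Our aim is to analyze the classical ensembles themselves.

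\paragraph{Low-Randomness Ensembles.}
The constructions of \cite{GM22,PP24,MRSY24} achieve capacity with $O(Ln)$ random bits, including over the binary alphabet. All of them are locally similar to an RLC. Guruswami and Li \cite{GL23} exhibit a single cyclotomic Wozencraft code with distance $\Omega(\sqrt k)$.

\paragraph{Local Equivalence.}
LCL properties and their thresholds are due to Levi, Mosheiff and Shagrithaya \cite{LMS25}, who proved that random Reed--Solomon codes and RLCs have the same thresholds. We use the row-span version from \cite{GGSW26a}. Statement (2) of Theorem~\ref{thm:lcl} relies on a containment theorem for nested codes from \cite{GGSW26b}.

\section{Preliminaries}

\subsection{Local Profiles}\label{sec:lcl}

\begin{definition}[Profiles and Solutions]
An \emph{$r$-local profile} is a tuple $\V=(V_i)$ of subspaces of $\F^r$, one for each of the $n$ coordinates. The number of constraints that it places on a subspace $W\subset\F^r$ is
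\[
\rho(W):=\sum_i\dim\big((W+V_i)/V_i\big)=\sum_i\big(\dim W-\dim(W\cap V_i)\big).
\]
The profile is \emph{$\kappa$-constrained} if $\rho(W)\ge\kappa\dim W$ for every $W\subset\F^r$.

A \emph{solution} for an encoder $G$ is a matrix $\x\in\F^{k\times r}$ such that row $i$ of $G\x$ lies in $V_i$ for every $i$. We say that $G$ \emph{excludes} $\V$ if $\x=0$ is the only solution.
\end{definition}

An encoder that excludes some profile is injective. We often view $\x$, with rows $\x_0,\dots,\x_{k-1}$, as the vector polynomial $\x(X)=\sum_j\x_jX^j$.

\begin{definition}[Containment and Thresholds, \cite{LMS25,GGSW26a}]
An \emph{$r$-local pair} $(\V,U)$ consists of an $r$-local profile and a nonzero subspace $U\subset\F^r$. The code of $G$ \emph{contains} $(\V,U)$ if $G\x$ has row span exactly $U$ for some solution $\x$. It contains a family $\cF$ if it contains some member. Set
\[
R_\V(U,W):=\frac{\rho(U)-\rho(W)}{n(\dim U-\dim W)},\qquad
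R_\V(U):=\max_{W\subsetneq U}R_\V(U,W),\qquad
R_\cF:=\min_{(\V,U)\in\cF}R_\V(U).
\]
For $W\subsetneq U$, the \emph{quotient profile} on $U/W$ consists of the subspaces $((V_i\cap U)+W)/W$.
\end{definition}

The following is the maximal quotient lemma of \cite{LMS25,GGSW26a} in our notation.

\begin{lemma}\label{lem:quot}
Let $W$ attain the maximum in $R_\V(U)$. Then the quotient profile on $U/W$ is $nR_\V(U)$-constrained. If $G$ excludes it, then the code of $G$ does not contain $(\V,U)$.
\end{lemma}

\begin{proof}
Let $W\subset U'\subset U$. The quotient profile places $\rho(U')-\rho(W)$ constraints on $U'/W$. We have
\[
\rho(U)-\rho(U')\le nR_\V(U)(\dim U-\dim U'),
\]
with equality when $U'=W$. Subtracting gives the first claim. For the second, suppose that a matrix of codewords witnesses containment. Reducing its rows modulo $W$ gives a nonzero matrix of codewords whose rows satisfy the quotient profile.
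\end{proof}

\subsection{List Decoding as a Local Property}

The next lemma combines the minimal sublist argument of \cite{AGGLZ25} with a partition argument from \cite{CZ25}. We include the proof. Write $z_+=\max(z,0)$.

\begin{lemma}\label{lem:ld}
Let $0<\kappa\le n$. There is a nonempty collection of at most $2^{(L+2)n}$ profiles, each $\kappa$-constrained and of locality at most $L$, with the following property. If $G$ excludes all of them, then its code is $\big(\frac L{L+1}(1-\kappa/n),L\big)$ average-radius list decodable.
\end{lemma}

\begin{proof}
For $1\le r\le L$ and sets $A_1,\dots,A_n\subset\{0,\dots,r\}$, define
\[
V_i=\{v\in\F^r: v_a=v_b\text{ for all }a,b\in A_i\},\qquad\text{where }v_0:=0.
\]
Take all profiles of this form that are $\kappa$-constrained. There are at most $2^{(L+2)n}$ of them, and they include the profile with $r=1$ and every $V_i=0$.

Suppose that distinct codewords $Gx_0,\dots,Gx_L$ have total Hamming distance at most $L(n-\kappa)$ from a word $y$. Let $A_i$ index those that agree with $y$ at coordinate $i$. For a set $I$ of indices, put $\wt(I)=\sum_i(|A_i\cap I|-1)_+$. Then $\wt(\{0,\dots,L\})\ge\kappa L$.

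Choose a minimal set $I$ with $|I|\ge2$ and $\wt(I)\ge\kappa(|I|-1)$. Relabel it as $\{0,\dots,r\}$, and replace each $A_i$ by $A_i\cap I$. If $I$ is partitioned into nonempty parts $P_0,\dots,P_w$ with $w\ge1$, then minimality gives
\begin{equation}\label{eq:partition}
\sum_i\big(\#\{j:A_i\cap P_j\ne\emptyset\}-1\big)_+=\wt(I)-\sum_j\wt(P_j)\ge\kappa w.
\end{equation}
The matrix with columns $x_1-x_0,\dots,x_r-x_0$ is a nonzero solution of the profile defined by the $A_i$. It remains to check that this profile is $\kappa$-constrained.

Let $\dim W=w\ge1$, and let $z_a\in W^*$ be the functional $v\mapsto v_a$, so that $z_0=0$. These functionals span $W^*$. Choose a complete flag $0=F_0\subset\dots\subset F_w=W^*$ spanned by some of them. Put $a$ in $P_j$ if $F_j$ is the first member of the flag containing $z_a$. Functionals from distinct parts are affinely independent. The codimension of $W\cap V_i$ in $W$ is the dimension of the span of $\{z_a-z_b:a,b\in A_i\}$, so it is at least the $i$th summand in \eqref{eq:partition}. Hence $\rho(W)\ge\kappa w$.
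\end{proof}

\subsection{Point Counting and Influences}

For a closed subset $E$ of affine space over $\Fb$, let $\deg E$ be the sum of the degrees of its irreducible components. We use two standard facts. First, $\deg\overline{\pi(E)}\le\deg E$ for every linear map $\pi$ \cite[Lemma 2]{Hei83}. Second, by \cite[Proposition 2.3]{HS80},
\begin{equation}\label{eq:bezout}
\deg(E_1\cap\dots\cap E_s)\le\deg E_1\cdot\big(\max_{i\ge2}\deg E_i\big)^{\dim E_1}.
\end{equation}

\begin{lemma}[Codimension to Probability]\label{lem:count}
Let $Y\subset\Fb^N\times\Fb^M$ be cut out by polynomials of degree at most $2$. Let $Y^\circ\subset Y$ be open, and let $\pi$ be the projection to $\Fb^N$. If $\dim\overline{\pi(Y^\circ)}\le N-d$, then a uniform point of $\F^N$ lies in $\pi(Y^\circ)$ with probability at most $2^{N+M}q^{-d}$.
\end{lemma}

\begin{proof}
By \eqref{eq:bezout}, with $E_1$ the whole space, $\deg Y\le2^{N+M}$. The closure of $Y^\circ$ is a union of components of $Y$, so $Z=\overline{\pi(Y^\circ)}$ also has degree at most $2^{N+M}$. Now apply \eqref{eq:bezout} to $Z$ and the hypersurfaces $a_i^q=a_i$. This gives $|Z\cap\F^N|\le2^{N+M}q^{N-d}$.
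\end{proof}

For an event in a finite product space, the \emph{influence} of a coordinate is the probability, over the other coordinates, that the event still depends on that coordinate.

\begin{theorem}[\cite{BKKKL92}]\label{thm:bkkkl}
There is an absolute constant $c_0>0$ with the following property. For every event of probability $z$ in a product of $N$ copies of a finite probability space, some coordinate has influence at least $c_0z(1-z)(\log N)/N$.
\end{theorem}

\subsection{Notation and Conventions}

We write $[t]=\{1,\dots,t\}$. Let $\Omega$ be an algebraically closed extension of $\F$ of infinite transcendence degree. A subspace and its extension to a larger field are denoted by the same letter. A subspace is \emph{defined over} a subfield $F$ if its reduced echelon basis has entries in $F$. Sums, intersections, and images and preimages under maps defined over $F$ all preserve this property. These operations also commute with field embeddings applied coordinatewise.

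\section{Non-containment for Toeplitz and Polynomial Codes}\label{sec:toep}

The goal of this section is the following bound for a single profile.

\begin{theorem}\label{thm:toep}
Let $d\ge1$ be an integer and let $\V$ be a $(k+d+r)$-constrained $r$-local profile. A random Toeplitz or polynomial encoder excludes $\V$ with probability at least $1-2^{(r+2)n}q^{-d}$.
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item We compute the rank of the constraints on a span of generic geometric progressions, at any step where a certain chain of subspaces pauses.
\item We deduce that this span, and its dual, have no nonzero solutions for sufficiently constrained profiles.
\item We place a $d$-dimensional space of encoders inside one of these codes and apply Lemma~\ref{lem:count}.
\end{enumerate}

\subsection{Generic Geometric Progressions}

Index the coordinates by $0\le i<n$, and let $\theta_1,\theta_2,\ldots\in\Omega$ be algebraically independent over $\F$. Define
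\[
B:=\bigoplus_i\Omega^r/V_i,\qquad e(\theta,u):=(\theta^iu+V_i)_i\in B\qquad(\theta\in\Omega,\ u\in\Omega^r).
\]
For a finite set $T$ of positive integers, let
\[
E_T:=\sum_{l\in T}e(\theta_l,\Omega^r),\qquad W_T:=\{u\in\Omega^r:e(1,u)\in E_T\}.
\]
The subspace $W_T$ is defined over $\F(\theta_l:l\in T)$ and increases with $T$. Its dimension depends only on $t=|T|$, and we call it $w_t$.

For $l\notin T$, multiplying the $i$th summand of $B$ by $\theta_l^{-i}$ is an automorphism of $B$. Hence
\begin{equation}\label{eq:rescale}
\{u:e(\theta_l,u)\in E_T\}\text{ is obtained from }W_T\text{ by substituting }\theta_{l'}\mapsto\theta_{l'}/\theta_l\text{ for }l'\in T.
\end{equation}
The ratios are again algebraically independent. So this subspace has dimension $w_{|T|}$, and it equals $W_T$ whenever $W_T$ is defined over $\F$.

\begin{lemma}[Stationary Step]\label{lem:stat}
For any profile, if $w_t=w_{t+1}$, then there is a subspace $W\subset\F^r$ of dimension $w_t$ such that
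\[
\dim E_{[t]}=\rho(W)+t(r-w_t).
\]
\end{lemma}

\begin{proof}
If $T\subset T'$ have sizes $t$ and $t+1$, then $W_T=W_{T'}$. Any two $t$-sets are connected by single exchanges, so all the $W_T$ with $|T|=t$ equal one subspace $W$. Considering two disjoint $t$-sets shows that $W$ is defined over $\F$. By \eqref{eq:rescale},
\begin{equation}\label{eq:stat}
e(\theta_l,u)\in E_T\iff u\in W\qquad\text{whenever }|T|=t\text{ and }l\notin T.
\end{equation}

Let $B_W=\bigoplus_i(W+V_i)/V_i$, which has dimension $\rho(W)$. Since Vandermonde matrices are invertible, any $n$ of the spaces $e(\theta_l,W)$ span $B_W$. By \eqref{eq:stat}, $B_W\subset E_T$ for every $t$-set $T$.

Consider the surjection $(\Omega^r)^t\to E_{[t]}/B_W$ sending $(u_l)$ to $\sum_le(\theta_l,u_l)$. Its kernel contains $W^t$. Conversely, let $(u_l)$ be in the kernel, fix $l\in[t]$, and put $T=[t+1]\setminus\{l\}$. Then
\[
e(\theta_l,u_l)\in B_W+E_{[t]\setminus\{l\}}\subset E_T,
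\]
so $u_l\in W$ by \eqref{eq:stat}. The kernel is therefore $W^t$, and the formula follows.
\end{proof}

\begin{corollary}\label{cor:generic}
Let $s\ge1$.
\begin{enumerate}
\item Suppose that $\V$ is $(s+r)$-constrained. If $u_1,\dots,u_s\in\Omega^r$ satisfy $\sum_{l\le s}\theta_l^iu_l\in V_i$ for all $i$, then every $u_l$ is zero.
\item Suppose that $\V$ is $(n-s+r)$-constrained. If $P=\sum_iv_iX^i$, with $v_i\in V_i$ over $\Omega$, vanishes at $\theta_1,\dots,\theta_s$, then $P=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), suppose that some $u_l\ne0$. Then $e(\theta_l,u_l)\in E_{[s]\setminus\{l\}}$, so $w_{s-1}\ge1$ by \eqref{eq:rescale}. The $r+1$ numbers $w_{s-1}\le\dots\le w_{s+r-1}$ lie in $[r]$. Thus $w_t=w_{t+1}\ge1$ for some $t<s+r$. Since $\dim E_{[t]}\le tr$, Lemma~\ref{lem:stat} gives a nonzero $W$ with $\rho(W)\le t\dim W$. This contradicts the hypothesis.

For (2), the hypothesis says that $\sum_i\dim(W'\cap V_i)\le(s-r)\dim W'$ for every $W'\subset\F^r$. In particular, $s\ge r$. Now form $B$, $e$, $E_T$ and $w_t$ from the dual profile $(V_i^\perp)$.

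There is some $t\in[s-r,s]$ with $w_t=w_{t+1}$, since otherwise $w_{s+1}>r$. With $W$ given by Lemma~\ref{lem:stat},
\[
\dim B-\dim E_{[t]}=\sum_i\big(r-\dim(W+V_i^\perp)\big)-t(r-\dim W)=\sum_i\dim(W^\perp\cap V_i)-t\dim W^\perp\le0.
\]
Hence $E_{[s]}=B$. The space of polynomials $\sum_iv_iX^i$ with $v_i\in V_i$ is dual to $B$, and $P$ pairs with $e(\theta,u)$ to give $\langle P(\theta),u\rangle$. So $P$ annihilates $B$, and $P=0$.
\end{proof}

\subsection{A Subspace of Good Encoders}

\begin{proof}[Proof of Theorem~\ref{thm:toep}]
In both ensembles, the encoder depends linearly on a parameter in $\F^N$, where $N\le2n$. Let $Z\subset\Omega^N$ be the set of parameters that admit a nonzero solution over $\Omega$. It is the rank-deficiency locus of a matrix of linear forms over $\F$, so it is a closed cone. We will find a $d$-dimensional subspace $\Lambda\subset\Omega^N$ with $Z\cap\Lambda=\{0\}$.

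\emph{Toeplitz codes.} Let $s=k+d-1$, and let $\mathcal B\subset\Omega^s$ be a Reed--Solomon code of dimension $d$. Each nonzero $b\in\mathcal B$ has at least $k$ nonzero entries. Associate to $b$ the parameter with entries $a_j=\sum_{l\le s}b_l\theta_l^j$. Row $i$ of $G\x$ is then
\[
\sum_{j<k}a_{i-j}\x_j=\sum_{l\le s}\theta_l^i\cdot b_l\,\x(\theta_l^{-1}).
\]
If $\x$ is a solution, then Corollary~\ref{cor:generic}(1) gives $b_l\,\x(\theta_l^{-1})=0$ for every $l$. For $b\ne0$, the polynomial $\x$ therefore has $k$ distinct roots and degree less than $k$, so $\x=0$. Thus $b\ne0$ implies $a\notin Z$, and in particular $a\ne0$. Let $\Lambda$ be the image of $\mathcal B$.

\emph{Polynomial codes.} Let $s=n-k-d$. Since $\rho(W)\le n\dim W$, the hypothesis forces $s\ge r$. Let
\[
\Lambda=\Omega[X]_{<d}\cdot\prod_{l\le s}(X-\theta_l).
\]
If $g\in\Lambda$ is nonzero and $\x$ is a solution, then $g\x=0$ by Corollary~\ref{cor:generic}(2). Hence $\x=0$.

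In both cases, every component of the cone $Z$ contains the origin. The affine dimension theorem then gives $\dim Z\le N-d$. Apply Lemma~\ref{lem:count}, with $M=kr$, to the variety of pairs (parameter, solution) and its open subset $\x\ne0$.
\end{proof}

\section{Non-containment for Wozencraft Codes}\label{sec:woz}

We now prove the corresponding bound for the cyclotomic Wozencraft ensemble.

\begin{theorem}\label{thm:woz}
For all $c\ge2$, $r\ge1$ and $\eta\in(0,1]$, there is an $m_0$, independent of $q$, such that the following holds for $m\ge m_0$. If $\V$ is a $(1+\eta)m$-constrained $r$-local profile, then a random cyclotomic Wozencraft encoder with $c$ blocks excludes $\V$ with probability at least
\[
1-2^{(c+r+1)m}q^{-\eta m/(100c^2r^2)}.
\]
\end{theorem}

Throughout this section we set
\begin{equation}\label{eq:params}
h:=cr,\qquad p:=\frac{\eta}{10h},\qquad\zeta:=\frac p{36h}.
\end{equation}
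The outline is as follows.
\begin{enumerate}
\item We pass to the frequency domain. Each frequency may be absent, may carry a generic multiplier, or may be unrestricted.
\item We use a sharp threshold to find an assignment of these states in which almost every frequency has the same space $K$ of dependent vectors.
\item We show that $K$ is small, because $\V$ is constrained.
\item We deduce that a nonzero solution forces $\Omega(m)$ algebraic relations among the multipliers.
\end{enumerate}

\subsection{Frequencies and Their Symmetries}

Index the coordinates by $(j,i)$, where $j\in[c]$ is the block and $0\le i<m$ is the exponent of $X$. At positions that do not occur in the code, including $i=m-1$, put $V_{j,i}=\F^r$. This does not change $\rho$.

Let $\omega\in\Fb$ be a primitive $m$th root of unity. We work over the rational function field $\E=\Fb(\beta_{l,j}:l\in\Z_m,\ j\in[c])$. Define
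\[
H:=(\E^r)^c,\qquad B:=\bigoplus_{j,i}\E^r/V_{j,i},\qquad e_l(v):=(\omega^{-li}v_j+V_{j,i})_{j,i}\in B\qquad(l\in\Z_m,\ v\in H).
\]
For $u\in\E^r$, write $\beta_l\otimes u=(\beta_{l,1}u,\dots,\beta_{l,c}u)\in H$.

\begin{definition}[Configurations]
A \emph{configuration} is a map $\sigma:\Z_m\to\{0,1,2\}$. Let $H_l^\sigma$ be $0$, $\beta_l\otimes\E^r$ or $H$, according as $\sigma(l)$ is $0$, $1$ or $2$. Put
\[
E_{\ne l}(\sigma):=\sum_{l'\ne l}e_{l'}(H_{l'}^\sigma),\qquad K_l(\sigma):=\{v\in H:e_l(v)\in E_{\ne l}(\sigma)\}.
\]
\end{definition}

The subspace $K_l(\sigma)$ increases with $\sigma$ and does not depend on $\sigma(l)$. It is defined over the field generated over $\Fb$ by the $\beta_{l'}$ with $\sigma(l')=1$.

\begin{lemma}[Symmetries]\label{lem:sym}
The following automorphisms of $\E$ act on the subspaces $K_0(\sigma)$.
\begin{enumerate}
\item For $l_0\in\Z_m$, the automorphism that fixes $\Fb$ and sends $\beta_l$ to $\beta_{l+l_0}$ maps $K_0(\sigma)$ to $K_{l_0}(\sigma')$, where $\sigma'(l+l_0)=\sigma(l)$.
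\item The automorphism that acts on $\Fb$ by $z\mapsto z^q$ and sends $\beta_l$ to $\beta_{ql}$ maps $K_0(\sigma)$ to $K_0(\sigma')$, where $\sigma'(ql)=\sigma(l)$.
\item For $\gamma\in(\Fb^{\,*})^c$, the automorphism that fixes $\Fb$ and sends $\beta_{l,j}$ to $\gamma_j\beta_{l,j}$ maps $K_0(\sigma)$ to $D_\gamma K_0(\sigma)$. Here $D_\gamma$ multiplies block $j$ by $\gamma_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three automorphisms fix the subspaces $V_{j,i}$, so they act on $B$. For (1), note that $e_{l+l_0}$ is $e_l$ followed by the automorphism of $B$ that multiplies summand $(j,i)$ by $\omega^{-l_0i}$. For (2), the automorphism carries $e_l$ to $e_{ql}$. For (3), the automorphism sends $H_l^\sigma$ to $D_\gamma H_l^\sigma$, and $e_lD_\gamma$ is $e_l$ followed by the same blockwise scaling of $B$.
\end{proof}

\subsection{A Regular Configuration}

\begin{proposition}\label{prop:regular}
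Let $m$ be sufficiently large in terms of $h$ and $\eta$. There are a configuration $\sigma$, a set $\Gamma\subset\Z_m$, and subspaces $W_1,\dots,W_c\subset\F^r$ such that the following hold for $K:=W_1\times\dots\times W_c\subset H$.
\begin{enumerate}
\item[(a)] $|\Gamma|\ge(1-\zeta)m$, \ $|\sigma^{-1}(0)|\le2\zeta m$, \ and $pm/2\le|\sigma^{-1}(2)|\le3pm$.
\item[(b)] $K_l(\sigma)=K$ for every $l\in\Gamma$.
\item[(c)] $e_l(K)\subset E_{\ne l'}(\sigma)$ for every $l\in\Gamma$ and every $l'\in\Z_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t=\lceil4h/\zeta\rceil$ and $\xi=\zeta/(100t)$. For $s\in(p,p+\zeta)$, let $\mu_s$ be the product measure on configurations in which the states $0,1,2$ have probabilities
\[
p+\zeta-s,\qquad1-p-\zeta,\qquad s.
\]

\emph{Step 1: the dimension is nearly deterministic.}
For $d\in[h]$, consider the increasing event $\mathcal A_d=\{\dim K_0(\sigma)\ge d\}$. It depends on the $m-1$ nonzero frequencies. By Lemma~\ref{lem:sym}(2) it is invariant under $l\mapsto ql$, which permutes those frequencies transitively. So all $m-1$ influences are equal. Since the event is increasing,
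\[
\frac{\mathrm d}{\mathrm ds}\mu_s(\mathcal A_d)=\sum_{l\ne0}\Big(\mu_s(\mathcal A_d\mid\sigma(l)=2)-\mu_s(\mathcal A_d\mid\sigma(l)=0)\Big)
\]
is the sum of the influences. As in \cite{FK96}, Theorem~\ref{thm:bkkkl} now shows that the values of $s$ with $\mu_s(\mathcal A_d)\in[\xi,1-\xi]$ form an interval of length at most $2/(c_0\xi\log(m-1))$.

For large $m$, these $h$ intervals have total length less than $\zeta/2$. We may therefore fix an interval $[s-1/t,s]\subset(p,p+\zeta)$ that avoids all of them. On it, each $\mathcal A_d$ has probability either below $\xi$ throughout or above $1-\xi$ throughout. Hence there is an integer $d_0$ such that
\begin{equation}\label{eq:dim}
\Prob(\dim K_l=d_0)\ge1-2\xi
\end{equation}
under every law on configurations with i.i.d.\ states that lies stochastically between $\mu_{s-1/t}$ and $\mu_s$. By Lemma~\ref{lem:sym}(1), this holds for every $l$, not only for $l=0$.

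\emph{Step 2: the subspace is nearly deterministic.}
Draw $\sigma,\sigma'$ from $\mu_s$ and give each frequency a uniform label in $[t]$, all independently. For a configuration $\tau$ and a label $\nu$, let $\tau^{(\nu)}$ be $\tau$ with every frequency of label $\nu$ reset to state $0$. In $\sigma^{(\nu)}$, state $2$ has probability at least $s-1/t$, and state $0$ has probability at most $p+\zeta-s+1/t$. Also $\sigma^{(\nu)}\le\sigma$. So \eqref{eq:dim} applies to $\sigma^{(\nu)}$.

For $0\le\nu\le t$, let $\sigma_\nu$ agree with $\sigma'$ on labels at most $\nu$ and with $\sigma$ elsewhere. Each $\sigma_\nu$ has law $\mu_s$ and is independent of the labels. With probability at least $1-8t\xi$, the space $K_0$ has dimension $d_0$ for all $3t+1$ of the configurations $\sigma_\nu$, $\sigma_\nu^{(\nu)}$ and $\sigma^{(\nu)}$. On this event we draw two conclusions.
\begin{itemize}
\item We have $\sigma_\nu^{(\nu)}\le\sigma_{\nu-1}$ and $\sigma_\nu^{(\nu)}\le\sigma_\nu$. Nested subspaces of equal dimension coincide, so $K_0(\sigma_{\nu-1})=K_0(\sigma_\nu)$ for every $\nu$. Thus $K_0(\sigma)=K_0(\sigma')$.
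\item We have $K_0(\sigma)=K_0(\sigma^{(\nu)})$, so the echelon basis of $K_0(\sigma)$ involves no $\beta_l$ of label $\nu$. This holds for every $\nu$, so $K_0(\sigma)$ is defined over $\Fb$.
\end{itemize}
It follows that $\sum_K\Prob(K_0(\sigma)=K)^2\ge1-8t\xi$, where $K$ ranges over subspaces defined over $\Fb$. So one such $K$ satisfies
\[
\Prob(K_0(\sigma)=K)\ge1-8t\xi>1/2.
\]
By \eqref{eq:dim}, it has dimension $d_0$.

\emph{Step 3: the structure of $K$.}
The automorphisms in Lemma~\ref{lem:sym}(3) fix $K$, so $D_\gamma K=K$ for every $\gamma$. Therefore $K=W_1\times\dots\times W_c$ for some subspaces $W_j$. By Lemma~\ref{lem:sym}(2), the Frobenius image of $K$ also occurs with probability greater than $1/2$, so it equals $K$. Thus the $W_j$ are defined over $\F$. By Lemma~\ref{lem:sym}(1), $\Prob(K_l(\sigma)=K)\ge1-8t\xi$ for every $l$.

\emph{Step 4: fixing the configuration.}
Let $\Gamma$ be the set of $l$ such that $K_l(\sigma)=K_l(\sigma^{(\nu)})=K$ for all $\nu\in[t]$. By Step 3 and \eqref{eq:dim}, a given $l$ lies outside $\Gamma$ with probability at most $10t\xi=\zeta/10$. By Markov's inequality, $|\Gamma|\ge(1-\zeta)m$ with probability at least $9/10$. By Chebyshev's inequality, the other bounds in (a) hold with probability at least $9/10$ when $m$ is large.

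Fix an outcome satisfying (a). Property (b) holds by the definition of $\Gamma$. For (c), let $\nu$ be the label of $l'$. Since $\sigma^{(\nu)}(l')=0$, we have $e_l(K)\subset E_{\ne l}(\sigma^{(\nu)})\subset E_{\ne l'}(\sigma)$.
\end{proof}

Fix $\sigma$, $\Gamma$ and $K$ as in Proposition~\ref{prop:regular}. So far we have not used that $\V$ is constrained.

\begin{lemma}\label{lem:small}
For every $j\in[c]$, we have $\bigcap_{j'\ne j}W_{j'}=0$.
\end{lemma}

\begin{proof}
By Fourier inversion, $\sum_le_l(K)=\bigoplus_{j,i}(W_j+V_{j,i})/V_{j,i}$. Call the dimension of this space $\rho(K)$. The subspace $D=\sum_{l\in\Gamma}e_l(K)$ has dimension at least $\rho(K)-h\zeta m$.

By (c), every $z\in D$ can be written as $\sum_le_l(v_l)$ with $v_l\in H_l^\sigma$. For $l\in\Gamma$, property (c) also gives $z\in E_{\ne l}(\sigma)$. Hence $e_l(v_l)\in E_{\ne l}(\sigma)$, and so $v_l\in K$ by (b).

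Let $W=\bigcap_jW_j$. If $\sigma(l)=1$, then $H_l^\sigma\cap K=\beta_l\otimes W$. Counting the dimensions available to the $v_l$, and using (a), gives
\[
\dim D\le m\dim W+3hpm+h\zeta m.
\]
Therefore
\[
(1+\eta)m\dim W\le\rho(W)\le\rho(K)\le m\dim W+5hpm=m\dim W+\eta m/2.
\]
This forces $W=0$, and then $\rho(K)\le\eta m/2$.

Suppose that a nonzero $u\in\F^r$ lies in $W_{j'}$ for all $j'\ne j$. Block $j$ places at most $m$ constraints on the line spanned by $u$, and the other blocks place at most $\rho(K)$ in total. The sum is less than $(1+\eta)m$, a contradiction.
\end{proof}

The next lemma says that a nonzero vector $b\otimes u$, read modulo $K$, reveals something about $b$.

\begin{lemma}\label{lem:reveal}
Let $b\in(\Omega^*)^c$ and $0\ne u\in\Omega^r$. Let $y=(b_ju+W_j)_j$, with coordinates taken in bases of the spaces $\F^r/W_j$. Then $b_1,\dots,b_c$ are algebraically dependent over $\Fb(y)$.
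\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small}, $y_{j_0}\ne0$ for some $j_0$. Consider the set of $z\in\Omega^c$ for which some $u'\in\Omega^r$ satisfies $z_jy_j=u'+W_j$ for all $j$. This is a subspace defined over $\Fb(y)$, and it contains $(1/b_1,\dots,1/b_c)$.

It does not contain the $j_0$th unit vector, since the corresponding $u'$ would be a nonzero element of $\bigcap_{j\ne j_0}W_j$. It is thus a proper subspace, and the elements $1/b_j$ satisfy a nontrivial linear relation over $\Fb(y)$.
\end{proof}

\subsection{The Codimension Bound}

The maps $e_l$ are defined over $\Fb$. Let $Y$ be the variety of tuples $\big((b_l)_{l\ne0},(u_l)_{l\ne0},v_0\big)$, with $b_l\in\Fb^c$, $u_l\in\Fb^r$ and $v_0\in(\Fb^r)^c$, such that
\begin{equation}\label{eq:Y}
e_0(v_0)+\sum_{l\ne0}e_l(b_l\otimes u_l)=0.
\end{equation}
Let $Y^\circ$ be the open subset on which every $u_l$ is nonzero, and let $\pi$ be the projection to $b=(b_l)_{l\ne0}$.

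\begin{proposition}\label{prop:codim}
For sufficiently large $m$, the closure of $\pi(Y^\circ)$ has codimension at least $\eta m/(100h^2)$ in $\Fb^{\,c(m-1)}$.
\end{proposition}

\begin{proof}
We may assume that $Y^\circ$ is nonempty. Let $d$ be the codimension. A generic point of a suitable component of $Y^\circ$ is a solution of \eqref{eq:Y} over $\Omega$ in which every $u_l$ is nonzero and $\Fb(b)$ has transcendence degree $c(m-1)-d$ over $\Fb$.

There is therefore a set $J_0\ni0$ of at most $d+1$ frequencies such that the $b_{l,j}$ with $l\notin J_0$ are algebraically independent. Embed $\E$ in $\Omega$ over $\Fb$ so that $\beta_l=b_l$ for all $l\notin J_0$, and extend scalars to $\Omega$. Define
\[
S:=J_0\cup\sigma^{-1}(0)\cup(\Z_m\setminus\Gamma),\qquad J:=\sigma^{-1}(2)\setminus S.
\]
By (a), $|S|\le d+1+3\zeta m$ and $|J|\ge pm/2-|S|$.

Let $\mathcal N$ be the space of tuples $(v_l)\in H^{\Z_m}$ such that $\sum_le_l(v_l)=0$ and $v_l\in H_l^\sigma$ for all $l\notin S$. Let $\mathcal N'$ be its image in $(H/K)^J$. Since $H_l^\sigma=H$ for $l\in J$, both spaces are defined over
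\[
F:=\Fb(b_l:l\notin S\cup J).
\]
The tuples in $\mathcal N$ that vanish on $S$ form a subspace of codimension at most $h|S|$. Each of them has $v_l\in K_l(\sigma)=K$ for every $l\in J$, so it maps to zero in $\mathcal N'$. Hence $\dim\mathcal N'\le h|S|$.

Our solution of \eqref{eq:Y} lies in $\mathcal N$. So $y=(b_l\otimes u_l+K)_{l\in J}$ lies in $\mathcal N'$, and $F(y)$ has transcendence degree at most $h|S|$ over $F$. By Lemma~\ref{lem:reveal}, adjoining any one $b_l$ with $l\in J$ adds at most $c-1$ to the transcendence degree. But the $c|J|$ entries of these $b_l$ are algebraically independent over $F$. Therefore
\[
c|J|\le h|S|+(c-1)|J|,\qquad\text{that is,}\qquad|J|\le h|S|.
\]
Together with $|J|\ge pm/2-|S|$, this gives $|S|\ge pm/(4h)$. By \eqref{eq:params},
\[
d+1\ge\frac{pm}{4h}-3\zeta m=\frac{pm}{6h}=\frac{\eta m}{60h^2}.
\]
The proposition follows for large $m$.
\end{proof}

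\begin{proof}[Proof of Theorem~\ref{thm:woz}]
Consider instead the encoder $x\mapsto(a_1x,\dots,a_cx)$, with $a_1$ also uniform. Conditioned on $a_1\ne0$, it is a random Wozencraft encoder composed with an invertible map on messages. So it suffices to bound the failure probability of this encoder and then multiply by $2$.

Let $\x$ be a nonzero solution, viewed as a vector of polynomials of degree less than $m-1$. Let $f_j=a_j\x\bmod\Phi$. Its coefficient $f_{j,i}$ lies in $V_{j,i}$ for every $0\le i<m$. Put $v_l=(f_j(\omega^l))_{j\in[c]}$. Since
\[
\sum_{l\in\Z_m}\omega^{-li}f_j(\omega^l)=mf_{j,i}\in V_{j,i},
\]
we have $\sum_le_l(v_l)=0$.

For $l\ne0$, the element $\omega^l$ is a root of $\Phi$. So $v_l=b_l\otimes u_l$, where $b_{l,j}=a_j(\omega^l)$ and $u_l=\x(\omega^l)$. Moreover $u_l\ne0$, because $\Phi$ is the minimal polynomial of $\omega^l$ over $\F$. Thus $b\in\pi(Y^\circ)$.

The map from the coefficients of $a_1,\dots,a_c$ to $b$ is an invertible linear substitution over $\Fb$. In the coefficient coordinates, $Y$ is still cut out by equations of degree at most $2$. Apply Lemma~\ref{lem:count} and Proposition~\ref{prop:codim} with $N=c(m-1)$ and $M=r(m-1)+h$. For large $m$ we have $2\cdot2^{N+M}\le2^{(c+r+1)m}$, which gives the stated bound.
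\end{proof}

\section{Alphabet-Size Bounds and Applications}

We first put the two single-profile bounds in a common form.

\begin{corollary}\label{cor:single}
Let $\eps\in(0,1]$, and let $\V$ be a $(k+\eps n)$-constrained profile of locality at most $r$. The probability that the encoder fails to exclude $\V$ is at most
\begin{enumerate}
\item $2^{(r+2)n}q^{-\eps n/2}$ for Toeplitz and polynomial codes, if $\eps n\ge2r+2$;
\item $2^{(c+r+1)m}q^{-\eps m/(200c^2r^2)}$ for cyclotomic Wozencraft codes, if $n\ge n_0(c,r,\eps)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem~\ref{thm:toep} with $d=\lfloor\eps n\rfloor-r\ge\eps n/2$. For (2), note that $m\ge n/c$ is large, so $k+\eps n\ge(1+\eps)(m-1)\ge(1+\eps/2)m$. Apply Theorem~\ref{thm:woz} with $\eta=\eps/2$.
\end{proof}

\subsection{List Decoding}

\begin{proof}[Proof of Theorem~\ref{thm:ld}]
Apply Lemma~\ref{lem:ld} with $\kappa=k+\eps n$, and take a union bound using Corollary~\ref{cor:single} with $r=L$. For Toeplitz and polynomial codes, the failure probability is at most
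\[
2^{(2L+4)n}q^{-\eps n/2}\le2^{(2L+4)n-7Ln}\le2^{-n}.
\]
For Wozencraft codes we have $n\le cm$ and $c\ge2$, so the failure probability is at most
\[
2^{(L+2)cm+(c+L+1)m}\,q^{-\eps m/(200c^2L^2)}\le2^{5cLm-6cLm}\le2^{-n}.
\]
An encoder that excludes a profile is injective, so the code has dimension $k$.
\end{proof}

\subsection{Thresholds for Local Properties}

For the containment direction we use the following result, stated here for codes over $\F$ and in our notation.

\begin{theorem}[{\cite[Theorem 4.3]{GGSW26b}}]\label{thm:nested}
Let $(\V,U)$ be an $r$-local pair and let $\gamma\ge0$. Let $0=C_0\subset C_1\subset\dots\subset C_k\subset\F^n$ be codes with $\dim C_j=j$. For nonzero $U'\subset U$, let $j(U')$ be the largest $j\in[k]$ with $j<(R_\V(U')-\gamma)n$, or $0$ if there is none.

Suppose that, for every such $U'$ and every inclusion-maximal $W$ attaining the maximum in $R_\V(U')$, no nonzero matrix with columns in $C_{j(U')}$ has rows satisfying the quotient profile on $U'/W$. If $k/n>R_\V(U)+\gamma r+2r/n$, then $C_k$ contains $(\V,U)$.
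\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lcl}]
For (1), Lemma~\ref{lem:quot} associates to each pair in $\cF$ a $(k+\eps n)$-constrained quotient profile. An encoder that excludes all of these avoids $\cF$. Apply Corollary~\ref{cor:single} and a union bound.

For (2), choose $(\V,U)\in\cF$ with $R_\V(U)=R_\cF$, and let $\gamma=\eps/(2r)$. Assume $n\ge4r(r+1)/\eps$, so that $\gamma n\ge2r+2$ and $\gamma r+2r/n<\eps$. For each fixed $x\ne0$, the vector $Gx$ is uniform in $\F^n$. So $G$ is injective except with probability at most $q^{k-n}$.

Let $C_j$ be spanned by the first $j$ columns of $G$. These columns themselves form a random Toeplitz encoder. For each $(U',W)$ in Theorem~\ref{thm:nested} with $j(U')\ge1$, Lemma~\ref{lem:quot} shows that the quotient profile is $(j(U')+\gamma n)$-constrained. By Corollary~\ref{cor:single}(1), the hypothesis for $(U',W)$ fails with probability at most $2^{(r+2)n}q^{-\gamma n/2}$. There are at most $q^{2r^2}$ such pairs, so a union bound and Theorem~\ref{thm:nested} finish the proof.
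\end{proof}

\subsection{A Bad Basis}

We choose the basis so that every Wozencraft code inherits the large lists of a full-length Reed--Solomon code in characteristic two. Those lists come from subspace polynomials, as in \cite{BKR10}.

\begin{proof}[Proof of Proposition~\ref{prop:bad}]
Write $\F_{q^k}=\F_N[X]/(P)$, where $P$ is irreducible of degree $N$ over $\F_N$. Represent an element by a polynomial $f$ of degree less than $N$. Record its values $(f(z))_{z\in\F_N}$, each expanded in a fixed basis of $\F_N$ over $\F$. This is an $\F$-linear bijection onto $\F^k$, so it specifies a basis. A codeword then consists of $2N$ symbols from $\F_N$.

Fix $a$. The pairs $(x,y)$ with $y=ax$ in $\F_{q^k}$ and $\deg x,\deg y<3N/4$ form an $\F_N$-space of dimension at least $N/2$. Let $\Tr(X)=X+X^2+\dots+X^{N/2}$, which maps $\F_N$ onto $\F_2$. Choose a nonzero such pair in which $x$ vanishes at the $N/2-1$ nonzero roots of $\Tr$.

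For $b\in\F_N\setminus\{0,1\}$, let
\[
g_b=X^{N/2}-b^{-N/2}\Tr(bX).
\]
This polynomial has degree $N/4$ and leading coefficient $b^{-N/4}$, so the $g_b$ are distinct. Both $g_bx$ and $g_by$ have degree less than $N$. Hence the pairs $(g_bx,g_by)$ are $N-2$ distinct codewords.

Compare them with the word whose two halves are $(z^{N/2}x(z))_z$ and $(z^{N/2}y(z))_z$. A disagreement at $z$ requires $\Tr(bz)=1$. This allows $N/2$ positions in the second half. In the first half it also requires $\Tr(z)=1$, which allows $N/4$ positions. The relative distance is at most $(3N/4)/(2N)=3/8$, and expanding the symbols over $\F$ cannot increase it.
\end{proof}

\end{document}
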